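\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\h}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}{\int_{\Pi}}
\newcommand{\ir}{\int_{\R^d}}

\begin{document}
\title{Existence and Instability of Multiply Quantized Vortex Lines in Rotating Bose-Einstein Condensates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a repulsive Bose-Einstein condensate rotating in a three-dimensional trap $V=\Phi(r^2)+U(z)$, where $r$ is the distance to the axis of rotation. Lundh predicted, by a weak coupling argument, that a multiply quantized vortex can be energetically stable only if the trap is steeper than harmonic. We prove this criterion, for concave or convex $\Phi$, with no restriction on the coupling. If $\Phi$ is concave, and in particular in every axisymmetric harmonic trap, then no axisymmetric vortex of degree $|n|\ge2$ is a local minimizer of the Gross-Pitaevskii energy, at any velocity up to the critical one. If $\Phi$ is convex and not affine, then every positive degree occurs in a ground state. For arbitrary axisymmetric traps we show that a stable vortex of degree $|n|\geq 3$ requires the centrifugal force to exceed the trapping force somewhere, and that this fails for degree two. The proofs also apply in the plane, where the harmonic case was conjectured by Seiringer.
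\end{abstract}

\section{Introduction}
A Bose-Einstein condensate responds to rotation by forming quantized vortices. In harmonic traps the vortices seen at equilibrium carry one quantum of circulation each, whereas steeper traps are expected to support vortices of higher degree, see the review \cite{F}. This paper determines how the shape of the trap separates these two behaviors.

Let $d=3$ or $d=2$, and let $(r,\theta,z)$ be cylindrical coordinates in $\R^d$. All terms involving $z$ are to be omitted if $d=2$. A condensate rotating at the velocity $\Omega\ge0$ is described (cf. \cite{F,LS}) by the Gross-Pitaevskii (GP) functional
\begin{equation}\label{F}
F_{\Omega}(u):=\ir\Big(|\nabla u|^2+V|u|^2+\frac a2|u|^4-\Omega\,\bar uJu\Big)dx,\qquad J:=-i\partial_\theta,
\end{equation}
on the space $\h:=\{u\in H^1(\R^d,\mathbb C):\ir(V+r^2)|u|^2dx<\infty\}$. Here $a>0$ is the strength of the repulsion. We assume throughout that
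\begin{enumerate}
\item[$(V)$] $V(x)=v(r^2,z)\ge0$ tends to $+\infty$ as $|x|\to\infty$, where $v$ is smooth on $[0,\infty)\times\R^{d-2}$, and $v$ and all its derivatives grow at most polynomially.
\end{enumerate}
The {\bf ground states} are the minimizers of $F_\Omega$ under the constraint $\|u\|_2=1$. They exist (cf. \cite{S02,S03}) for $\Omega$ below the critical velocity
\[
\Omega^*:=\sup\Big\{\Omega\ge0:\ V-\frac{\Omega^2}{4}r^2\ \hbox{is bounded from below}\Big\},
\]
while the energy is unbounded from below for $\Omega>\Omega^*$.

Following \cite{S02}, an {\bf $n$-vortex} is a normalized function $u=f(r,z)e^{in\theta}\in\h$, with $f$ real and $n\in\mathbb Z$, which solves
\begin{equation}\label{EL}
-\Delta u+Vu-\Omega Ju+a|u|^2u=\mu u\quad\hbox{in}\ \R^d
\end{equation}
for some $\mu\in\R$. It is called {\bf stable} if the second variation
\begin{equation}\label{Q}
Q_\Omega(\xi):=\ir\Big(|\nabla\xi|^2+(V+a|u|^2-\mu)|\xi|^2-\Omega\,\bar\xi J\xi+2a\big({\rm Re}\,\bar u\xi\big)^2\Big)dx
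\end{equation}
is nonnegative for all $\xi\in\h$ with $\ir\bar u\xi\,dx=0$, and {\bf unstable} otherwise. For such $\xi$, the energy of $(u+\eps\xi)/\|u+\eps\xi\|_2$ equals $F_\Omega(u)+\eps^2Q_\Omega(\xi)+O(\eps^3)$. An unstable vortex is therefore not a local minimizer.

Numerical, variational and perturbative computations \cite{BR,CD,KMP} indicate that multiply quantized vortices split in harmonic traps. Lundh \cite{L} considered traps of the form
\begin{equation}\label{sep}
V(x)=\Phi(r^2)+U(z)
\end{equation}
with an arbitrary axial potential $U$. He concluded that multiply quantized vortices can be stable exactly when the confinement in the plane of rotation is steeper than harmonic. His argument is a first order expansion at $a=0$, together with the physical expectation that a stronger repulsion can only favor splitting.

Rigorous results on this question are mostly asymptotic. For small $a$ in the planar harmonic trap we refer to \cite{GP}, and to \cite{GGT} for the limiting problem in the lowest Landau level. For $a\to\infty$, the bulk vortices of slowly rotating planar ground states are singly quantized \cite{IM}, and the instability of symmetric vortices in anharmonic traps was studied in \cite{CRY,CPRY}. The closest results which cover all couplings are due to Seiringer.

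\vskip 0.05truein
\noindent{\bf Theorem A.} {\em (\cite{S02}) Let $d=2$ and $0\le\Omega<\Omega^*$.
\begin{enumerate}
\item There is a number $N_\Omega$, independent of $a$, such that all $n$-vortices with $n\ge N_\Omega$ are unstable.
\item If $V=r^2$, so that $\Omega^*=2$, then an $n$-vortex with $n\ge2$ is unstable provided that $\Omega\le1$, or that $a$ is large enough.
\end{enumerate}}

\noindent
A three-dimensional version of the first statement was proved in \cite[Appendix]{S03}. Further sufficient conditions for $V=r^2$ are given in \cite[Section 7]{S02}, where it is conjectured that in the plane the second statement holds for all $\Omega$ and all $a>0$. We are not aware of a proof of Lundh's criterion beyond perturbation theory. The purpose of this paper is to give one.

\subsection{Main results}
If $V$ is as in \eqref{sep} and $\Phi$ is concave or convex, then $\Omega^*=2\sqrt{\Phi'(\infty)}\in[0,\infty]$. Our first result shows that harmonic confinement is the borderline, and that it lies on the unstable side.

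\begin{thm}\label{thm1}
Let $d\in\{2,3\}$, and let $V=\Phi(r^2)+U(z)$ satisfy $(V)$.
\begin{enumerate}
\item[\rm(i).] If $\Phi$ is concave, then for all $a>0$ and $0\le\Omega\le\Omega^*$, every $n$-vortex with $|n|\ge2$ is unstable.
\item[\rm(ii).] If $\Phi$ is convex and not affine, then there are velocities $0<\Omega_0<\Omega_1<\cdots<\Omega^*$ with the following property. For any $n\ge1$, any $\Omega\in(\Omega_{n-1},\Omega_n)$ and all sufficiently small $a>0$, the ground state is an $n$-vortex, unique up to a constant phase.
\end{enumerate}
\end{thm}

The main assertion is (i). It covers all traps $r^2+\lambda^2z^2$ with $\lambda>0$, from cigars to pancakes, as well as multi-well axial potentials and harmonic traps with an attractive Gaussian well along the axis. Part (ii) makes the argument of \cite{L} rigorous, and we include it to show that (i) is sharp.

It was proved in \cite{S02,S03} that for fixed $\Omega>0$, the ground states lose their axial symmetry when $a$ is large. Theorem \ref{thm1} yields symmetry breaking at every coupling.

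\begin{cor}\label{cor}
Let $V=r^2+U(z)$ satisfy $(V)$, and let $a>0$. If $0\le\Omega<2$ and a ground state is an eigenfunction of $J$ with eigenvalue $n$, then $|n|\le1$. Moreover, there exists $\Omega_a<2$ such that for $\Omega_a<\Omega<2$ no ground state is an eigenfunction of $J$.
\end{cor}

For degrees larger than two, neither concavity nor the form \eqref{sep} is needed. It suffices that the trapping force dominates the centrifugal force:
\begin{equation}\label{mono}
\partial_rV\ge\frac{\Omega^2}{2}r\quad\hbox{in}\ \R^d.
\end{equation}

\begin{thm}\label{thm2}
Let $d\in\{2,3\}$.
\begin{enumerate}
\item[\rm(i).] If $V$ and $\Omega$ satisfy $(V)$ and \eqref{mono}, then for all $a>0$, every $n$-vortex with $|n|\ge3$ is unstable.
\item[\rm(ii).] For $d=2$, there exist $V$, $\Omega$ and $a>0$ such that $(V)$ and \eqref{mono} hold and some $2$-vortex is stable.
\end{enumerate}
\end{thm}

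Thus a stable vortex of degree at least three requires the effective potential $V-\Omega^2r^2/4$ to decrease somewhere in $r$, as it does in a Mexican hat. Under \eqref{mono}, the best value of $N_\Omega$ in Theorem A is $3$.

Our results concern the energetic stability of axisymmetric states. They make no claim about multiple zeros of non-symmetric minimizers. Nor do they assert dynamical instability, which according to the computations in \cite{KP} fails for certain ranges of $a$.

We now describe the proofs. The difficulty is that the profile $f$ is not known at intermediate couplings. For $d=3$ it solves a partial differential equation, and different horizontal slices of one vortex may be in the weakly and the strongly interacting regimes. We therefore avoid quantitative pointwise estimates of $f$. Instead we derive a family of weighted Pohozaev identities, nonlinear analogues of Kramers' recursion for radial moments, which contain neither $\mu$ nor any derivative in $z$. For $n\ge3$ these identities show directly that $u/(x_1+ix_2)^n$ is a negative direction.

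By Theorem \ref{thm2} (ii), this argument cannot work for $n=2$. In that case we use two perturbations which couple the angular momenta $0$ and $4$. One of them splits the core. It is the test function of \cite[Theorem 2]{S02}, which goes back to \cite{H,M}. The other one combines the splitting with a quadrupole deformation of the whole cloud, and its second variation is computed exactly in Lemma \ref{lem31}. For $\Phi(t)=t$ the first perturbation works if $\Omega\le\sqrt2$ and the second one if $\Omega\geq\sqrt2$. This is the velocity at which the hydrodynamic quadrupole mode \cite{St} acquires negative energy.

The rest of the paper is arranged as follows. Section 2 contains the integral identities and the proof of Theorem \ref{thm2}. In Section 3 we compute the second variation at a doubly quantized vortex. Theorem \ref{thm1} and Corollary \ref{cor} are proved in Section 4.

\section{Integral identities and vortices of degree $|n|\ge3$}
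In this section we derive the identities used throughout the paper, and we then prove Theorem \ref{thm2}.

Complex conjugation replaces $(n,\Omega)$ by $(-n,-\Omega)$. We may therefore assume that $u$ is an $n$-vortex with $n\ge1$, provided that we allow $\Omega$ to have either sign. Since $Ju=nu$, the function $u$ solves \eqref{EL} for every $\Omega$, with $\mu+n\Omega$ independent of $\Omega$. Consequently
\begin{equation}\label{shift}
Q_\Omega(\xi)=Q_0(\xi)-\Omega\ir\bar\xi\,(J-n)\xi\,dx .
\end{equation}
We write
\[
\gamma:=\frac\Omega2,\qquad t:=r^2,\qquad\zeta:=x_1+ix_2,\qquad\Pi:=(0,\infty)\times\R^{d-2}.
\]
Integrals over $\Pi$ are taken with respect to $dt\,dz$. Note that $dx=\frac12\,dt\,d\theta\,dz$.

\begin{lem}\label{lem21}
We have $u=a^{-1/2}\zeta^ng(t,z)$, where $g\not\equiv0$ is real and smooth on $\overline\Pi$, and $g$ and all its derivatives decay faster than any power at infinity.
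\end{lem}

\noindent{\bf Proof.} The function $u$ solves $-\Delta u+(V+a|u|^2)u=(\mu+n\Omega)u$. Since $d\le3$, elliptic regularity shows that $u$ is smooth and tends to zero at infinity. As $V\to\infty$, Kato's inequality and the comparison principle give $|u|\le Ce^{-|x|}$. By interior estimates and $(V)$, all derivatives of $u$ then decay faster than any power. Because $Ju=nu$, the Taylor expansion of $u$ in $(\zeta,\bar\zeta)$ on the axis contains only the monomials $\zeta^{n+j}\bar\zeta^j$. Hence $x_1^{-n}u(x_1,0,z)$ is smooth and even in $x_1$, and so it is a smooth function of $(x_1^2,z)$ by Whitney's theorem \cite{W}. \qed

\vskip 0.05truein
By Lemma \ref{lem21}, no boundary terms at infinity occur below. Define
\begin{equation}\label{defs}
\begin{gathered}
D:=-2\partial_t-\gamma,\qquad h:=Dg,\qquad\nu:=v_t-\gamma^2,\\
\rho:=t^ng^2=a|u|^2,\qquad\sigma:=t^ngh,\qquad\tau:=t^nh^2 .
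\end{gathered}
\end{equation}
The function $h$ measures the deviation of $u$ from the lowest Landau level, and \eqref{mono} means that $\nu\ge0$. The definitions give
\begin{equation}\label{sigma}
\sigma=\Big(\frac nt-\gamma\Big)\rho-\rho_t .
\end{equation}
For integers $m\ge0$ we have
\[
(-\Delta+V-\Omega J+a|u|^2-\mu)\big(\zeta^m\phi(t,z)\big)=\zeta^m\cL_m\phi,
\]
where the operator
\[
\cL_m:=-4t\partial_t^2-4(m+1)\partial_t-\partial_z^2+v+\rho-\mu-2m\gamma
\]
is symmetric with respect to the weight $t^m$. Since $\cL_m=\cL_n+2(m-n)D$ and $\cL_ng=0$, we get
\begin{equation}\label{Lg}
\cL_mg=2(m-n)h .
\end{equation}
Differentiating $\cL_ng=0$ in $t$ gives $(\cL_{n+1}+2\gamma)g_t=-(v_t+\rho_t)g$. Together with \eqref{Lg} for $m=n+1$, this yields $\cL_{n+1}h=2(\nu+\rho_t)g-4\gamma h$, and thus
\begin{equation}\label{Lh}
\cL_mh=2(\nu+\rho_t)g-4\gamma h+2(m-n-1)Dh .
\end{equation}

\begin{lem}\label{lem22}
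For every integer $k\ge1-n$,
\begin{equation}\label{Ik}
I_k:=\ip t^{k}\Big\{\Big[\frac{4(1-k)(n+k)}{t}+4\gamma k\Big]\sigma+(4k-2)\tau+\frac kt\rho^2-2\nu\rho\Big\}=0 .
\end{equation}
\end{lem}

\noindent{\bf Proof.} Let $m=n+k\ge1$. Inserting \eqref{Lg} and \eqref{Lh} into $\ip t^mh\,\cL_mg=\ip t^mg\,\cL_mh$, we obtain
\[
2k\ip t^k\tau=\ip t^k\big(2\nu\rho+2\rho\rho_t-4\gamma\sigma\big)+2(k-1)\ip t^mg\,Dh .
\]
We integrate by parts in $t$. There is no contribution from $t=0$ because $m\ge1$. Using $2g_t=-h-\gamma g$, we find
\[
\ip2t^k\rho\rho_t=-k\ip t^{k-1}\rho^2,\qquad
\ip t^mg\,Dh=\ip t^k\Big(\frac{2m}t\sigma-\tau-2\gamma\sigma\Big),
\]
and \eqref{Ik} follows. \qed

\vskip 0.1truein
\noindent{\bf Proof of Theorem \ref{thm2}.} (i). Let $n\ge3$, and take $\xi=g(r^2,z)$. It has angular momentum zero, and is thus orthogonal to $u$. If $\Omega<0$, then $Q_\Omega(\xi)\le Q_0(\xi)$ by \eqref{shift}, and \eqref{mono} also holds at the velocity zero. So we may assume $\gamma\ge0$.

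Set $s_j:=\ip t^{-j}\sigma$ for $0\le j\le n$. By \eqref{Lg} with $m=0$,
\begin{equation}\label{Q3}
\frac1\pi Q_\Omega(\xi)=\ip\big(g\,\cL_0g+\rho g^2\big)=\ip t^{-n}\rho^2-2ns_n .
\end{equation}
For $1\le j\le n$, the identity $I_{1-j}=0$ reads
\[
4j(n+1-j)s_j=4\gamma(j-1)s_{j-1}+\ip t^{1-j}\Big[(4j-2)\tau+\frac{j-1}t\rho^2+2\nu\rho\Big].
\]
Since $\nu\ge0$, induction gives $s_j\ge0$ for $1\leq j\le n$. The case $j=n$ then shows that
\begin{equation}\label{sn}
2ns_n\ge\frac{n-1}2\ip t^{-n}\rho^2+(2n-1)\ip t^{1-n}\tau .
\end{equation}
In particular $s_n>0$, so that $h\not\equiv0$. We conclude from \eqref{Q3} and \eqref{sn} that
\[
\frac1\pi Q_\Omega(\xi)\le-\frac{n-3}2\ip t^{-n}\rho^2-(2n-1)\ip t^{1-n}\tau<0 .
\]

(ii). Let $d=2$ and $\Omega=2$. The Landau operator $H_0:=-\Delta+r^2-2J-2$ has the spectrum $\{0,4,8,\dots\}$, and its kernel has the orthonormal basis
\begin{equation}\label{LLL}
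\varphi_k:=(\pi k!)^{-1/2}\zeta^ke^{-r^2/2},\qquad k\ge0 .
\end{equation}
Choose a smooth nondecreasing function $W(t)$ which vanishes for $t\le96$ and is a positive constant for $t\ge97$. The numbers $w_k:=\int_{\R^2}W(r^2)|\varphi_k|^2dx$ are nondecreasing in $k$. Since $|\varphi_3|^2=\frac t3|\varphi_2|^2$, we have $w_3\ge32w_2$. We normalize $W$ by $w_2=\frac1{16}$, so that $w_k\ge2$ for $k\ge3$.

Take $V=r^2+\eps W(r^2)$ and $a=2\pi\eps$. Then $(V)$ and \eqref{mono} hold. Let $u_\eps$ be the $2$-vortex with positive profile which minimizes the energy in the sector $\{J=2\}$. The lowest eigenvalue of $H_0$ in this sector is simple. Hence $u_\eps\to\varphi_2$ in $H^1$ as $\eps\to0$, and also uniformly by elliptic regularity. Pairing \eqref{EL} with $\varphi_2$ gives $\mu=2+\eps(w_2+\frac38+o(1))$. Therefore
\[
Q_2(\xi)=\langle\xi,H_0\xi\rangle+\eps B(\xi)+o(\eps)\|\xi\|_2^2
\]
uniformly in $\xi$, where $B$ is the $L^2$-bounded form
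\[
B(\xi):=\int_{\R^2}\Big[\Big(W+2\pi|\varphi_2|^2-w_2-\frac38\Big)|\xi|^2+4\pi({\rm Re}\,\bar\varphi_2\xi)^2\Big]dx .
\]
For $\xi=\sum_{k\ne2}c_k\varphi_k$, evaluating the Gaussian integrals gives
\[
B(\xi)=\sum_{k\ne2}b_k|c_k|^2+2\,{\rm Re}\Big(\sqrt{\tfrac3{32}}\,c_1c_3+\sqrt{\tfrac3{128}}\,c_0c_4\Big),
\]
where $b_k=w_k-w_2-\frac38+\binom{k+2}{2}2^{-k-1}$. Here $b_0\ge\frac1{16}$, $b_1\ge\frac5{16}$ and $b_k\ge\frac32$ for $k\ge3$, so $B$ is coercive on these $\xi$. Since $H_0\ge4$ on the orthogonal complement of its kernel, $Q_2$ is positive on $\{J=2\}^\perp$ for small $\eps$. On $\{J=2\}$ we have $Q_2\ge0$, because $\cL_2\geq0$ by the positivity of the profile. The form $Q_2$ does not couple these two subspaces, and hence $u_\eps$ is stable. \qed

\section{Second variation at a doubly quantized vortex}
Throughout this section $n=2$, and we keep the notation \eqref{defs}. We shall use the localization formula
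\begin{equation}\label{IMS}
\ip t^m\chi h\,\cL_m(\chi h)=\ip\Big(t^m\chi^2h\,\cL_mh+4t^{m+1}(\chi')^2h^2\Big)
\end{equation}
for three explicit functions $\chi(t)$. It follows from one integration by parts, whose boundary term $t^{m+1}\chi\chi'h^2$ vanishes at $t=0$ in each case. We also note that
\begin{equation}\label{hDh}
h\,Dh=-(h^2)_t-\gamma h^2 .
\end{equation}
The following identity is the main step of the paper.

\begin{lem}\label{lem31}
Let $A\in\R$ and $\ell(t):=2+\gamma t$. Define $\xi_A:=q-\zeta^4p$, where
\[
q:=Ag-t\ell h,\qquad p:=2\gamma^2g+\frac{\ell h}t .
\]
Then $\xi_A\in\h$ is orthogonal to $u$, and
\begin{equation}\label{main}
\begin{split}
\frac1\pi Q_\Omega(\xi_A)=&-\ip\Big[\frac\gamma2(A-8)^2+\frac{A(3A-16)}t\Big]\tau\\
&-\ip\Big[4\gamma^2+\frac{32-(A-8)(A-16)}{2t^2}\Big]\rho^2\\
&+\ip\Big[16\gamma^2t+\Big(32-\frac{A^2}2\Big)\gamma+\frac{32-A^2}t\Big]\nu\rho+4\ip\ell^2\nu_t\,\rho .
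\end{split}
\end{equation}
\end{lem}

\noindent{\bf Proof.} The function $\zeta^4/t$ is of class $C^{1,1}$, so $\xi_A\in\h\cap H^2$. Its two components have the angular momenta $0$ and $4$, and so $\xi_A\perp u$. Since $\sqrt a\,{\rm Re}\,\bar u\xi_A=tg(q-t^2p)\cos2\theta$, we have
\begin{equation}\label{split}
\frac1\pi Q_\Omega(\xi_A)=\ip\Big\{q\,\cL_0q+t^4p\,\cL_4p+\Big[\Big(\frac At-2\gamma^2t\Big)\rho-2\ell\sigma\Big]^2\Big\}.
\end{equation}
We evaluate this expression in three steps.

\vskip 0.05truein
{\em Step 1.} Consider the first two terms of \eqref{split}. By \eqref{Lg}, $\cL_0g=-4h$ and $\cL_4g=4h$. By symmetry, the contributions in which at least one factor is $g$ add up to
\begin{equation}\label{gpart}
\ip\Big[\Big(16\gamma^4t^2-\frac{4A^2}{t^2}\Big)\sigma+8\ell\Big(\frac At+2\gamma^2t\Big)\tau\Big].
\end{equation}
For the two remaining contributions we apply \eqref{IMS} with $(m,\chi)=(0,t\ell)$ and $(m,\chi)=(4,\ell/t)$. In both cases $t^m\chi^2=t^2\ell^2$. By \eqref{Lh}, their sum equals
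\[
\ip t^2\ell^2h\big[4(\nu+\rho_t)g-8\gamma h-4Dh\big]+8\ip t(\ell^2+\gamma^2t^2)h^2 .
\]
Using \eqref{hDh} and integrating by parts, we rewrite this sum as
\begin{equation}\label{hpart}
\ip\Big[4\ell^2(\nu+\rho_t)\sigma-4\gamma(\ell^2+4)\tau\Big].
\end{equation}

{\em Step 2.} We collect the terms of \eqref{split} and \eqref{hpart} which are quartic in $g$. By \eqref{sigma}, the multiples of $\sigma^2$ cancel:
\[
\Big[\Big(\frac At-2\gamma^2t\Big)\rho-2\ell\sigma\Big]^2+4\ell^2\rho_t\sigma=\Big(\frac At-2\gamma^2t\Big)^2\rho^2+K\rho\sigma,
\]
where $K:=4\ell\,(4-A+\gamma^2t^2)/t$. Again by \eqref{sigma},
\[
\begin{aligned}
\ip K\rho\sigma&=\ip\Big[\frac{K'}2+\Big(\frac2t-\gamma\Big)K\Big]\rho^2\\
&=\ip\Big[\frac{12(4-A)}{t^2}+4(1+A)\gamma^2+4\gamma^3t-4\gamma^4t^2\Big]\rho^2,
\end{aligned}
\]
and in the same way
\[
\ip4\ell^2\nu\sigma=\ip\Big(\frac{32}t+32\gamma-4\gamma^3t^2\Big)\nu\rho+4\ip\ell^2\nu_t\,\rho .
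\]
Combining these formulas with \eqref{split}--\eqref{hpart}, we arrive at
\begin{equation}\label{inter}
\begin{split}
\frac1\pi Q_\Omega(\xi_A)=\ip\Big\{&\Big(16\gamma^4t^2-\frac{4A^2}{t^2}\Big)\sigma\\
&+\Big(12\gamma^3t^2+16\gamma^2t+(8A-32)\gamma+\frac{16A}t\Big)\tau\\
&+\Big(4\gamma^3t+4\gamma^2+\frac{A^2-12A+48}{t^2}\Big)\rho^2\\
&+\Big(\frac{32}t+32\gamma-4\gamma^3t^2\Big)\nu\rho+4\ell^2\nu_t\,\rho\Big\}.
\end{split}
\end{equation}

{\em Step 3.} It remains to remove $\sigma$. Lemma \ref{lem22} gives
\[
\begin{aligned}
0&=2\gamma^3I_2+8\gamma^2I_1-\frac{A^2\gamma}4I_0-\frac{A^2}2I_{-1}\\
&=\ip\Big\{\Big(16\gamma^4t^2-\frac{4A^2}{t^2}\Big)\sigma+\Big(12\gamma^3t^2+16\gamma^2t+\frac{A^2\gamma}2+\frac{3A^2}t\Big)\tau\\
&\qquad\ +\Big(4\gamma^3t+8\gamma^2+\frac{A^2}{2t^2}\Big)\rho^2+\Big(\frac{A^2}t+\frac{A^2\gamma}2-16\gamma^2t-4\gamma^3t^2\Big)\nu\rho\Big\}.
\end{aligned}
\]
Subtracting this from \eqref{inter} proves \eqref{main}. \qed

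\vskip 0.05truein
For $\gamma=0$ and $A=8$, the function $\xi_A$ is a multiple of the test function in \cite[Theorem 2]{S02}. We need its second variation at an arbitrary velocity.

\begin{lem}\label{lem32}
Let $\eta:=8g+4tg_t+4\zeta^4g_t/t$. Then $Q_\Omega(\eta)\le Q_0(\eta)$ for $\Omega\le0$, and for every $\Omega\in\R$,
\begin{equation}\label{Qeta}
\frac1{32\pi}Q_\Omega(\eta)=\ip\Big[-\frac{\rho^2}{2t^2}-\frac{2\tau}t+\frac{\gamma^2-\nu}t\rho+\frac12\nu_t\,\rho\Big].
\end{equation}
\end{lem}

\noindent{\bf Proof.} Lemma \ref{lem31}, applied at the velocity zero with $A=8$, gives
\[
\frac1\pi Q_0(\eta)=\ip\Big[-256\,tg_t^2-\frac{16\rho^2}{t^2}-\frac{32v_t}t\rho+16v_{tt}\,\rho\Big].
\]
By \eqref{shift} and $\ip g^2=-2\ip tgg_t$, we have
\[
\begin{aligned}
\frac1\pi\big(Q_\Omega(\eta)-Q_0(\eta)\big)&=4\gamma\ip\big[(8g+4tg_t)^2-16t^2g_t^2\big]\\
&=128\gamma\ip g^2=-256\gamma\ip tgg_t .
\end{aligned}
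\]
This proves the first assertion. The second one follows because $256\,t(g_t^2+\gamma gg_t)=64(\tau-\gamma^2\rho)/t$. \qed

\vskip 0.05truein
The term $16\gamma^2t\nu\rho$ in \eqref{main} has the unfavorable sign. We control it by the following bound on the width of a stable vortex.

\begin{lem}\label{lem33}
Suppose that $\gamma=1$, $\nu_t\le0$ and $u$ is stable. Then
\begin{equation}\label{width}
\ip\Big[t-3+\nu\Big(t-\frac32\Big)\Big]\rho\le\frac12\ip\rho^2 .
\end{equation}
\end{lem}

\noindent{\bf Proof.} Let $\xi=i\zeta^2\sqrt t\,h\in\h$, so that ${\rm Re}\,\bar u\xi=0$. Adding a suitable real multiple of $iu$ makes $\xi$ orthogonal to $u$ and does not change $Q_\Omega(\xi)$. Hence $Q_\Omega(\xi)\ge0$. Using \eqref{IMS} with $(m,\chi)=(2,\sqrt t)$, and then \eqref{Lh} and \eqref{hDh}, we obtain
\[
0\le\frac1\pi Q_\Omega(\xi)=\ip\big(t^3h\,\cL_2h+\tau\big)=\ip\big[2t(\nu+\rho_t)\sigma-(5+2t)\tau\big].
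\]
It follows from \eqref{sigma} that
\[
\ip2t\rho_t\sigma=\ip\big(\rho^2-2t\rho_t^2\big),\qquad\ip t\nu\sigma=\ip\big[(3-t)\nu+t\nu_t\big]\rho .
\]
Therefore
\begin{equation}\label{ttau}
2\ip t\tau\le\ip\rho^2+2\ip(3-t)\nu\rho .
\end{equation}
On the other hand, $\ip t\sigma=\ip(3-t)\rho$, and so the identity $I_1=0$ reads
\[
\ip\big[4(t-3)+2t\nu\big]\rho=2\ip t\tau+\ip\rho^2 .
\]
Inserting \eqref{ttau} gives \eqref{width}. \qed

\section{Proof of Theorem \ref{thm1}}
We now combine the preceding lemmas to treat concave traps, and then turn to convex traps.

\vskip 0.1truein
\noindent{\bf Proof of Theorem \ref{thm1}.} (i). As in Section 2, we take $n\ge2$ and $|\Omega|\le\Omega^*$. Since $\Phi$ is concave, the function $\nu=\Phi'(t)-\gamma^2$ depends only on $t$, is nonincreasing, and satisfies $\nu\ge\Phi'(\infty)-\gamma^2\ge0$. The case $n\ge3$ is thus covered by Theorem \ref{thm2} (i), and we let $n=2$.

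If $\Omega\le0$, then Lemma \ref{lem32} gives $Q_\Omega(\eta)\le Q_0(\eta)<0$. If $\Omega>0$, we apply a dilation of $\R^d$, which changes $a$, $\Phi$ and $U$ but preserves our assumptions, to achieve $\gamma=1$. We distinguish two cases.

\vskip 0.05truein
{\em Case 1:} $\nu_*:=\nu(6)\le1$. Suppose that $u$ is stable. Taking $A=16$ in \eqref{main} and dropping nonpositive terms, we get
\begin{equation}\label{c1}
\frac1\pi Q_\Omega(\xi_{16})\le-\ip\Big(4+\frac{16}{t^2}\Big)\rho^2+16\ip(t-6)\nu\rho .
\end{equation}
Set $\vartheta:=\nu_*/(1+\nu_*)\in[0,\frac12]$. We claim that
\begin{equation}\label{claim}
(t-6)\nu(t)\le\vartheta\Big[t-3+\nu(t)\Big(t-\frac32\Big)\Big]\quad\hbox{for all}\ t\ge0 .
\end{equation}
To see this, fix $t$ and consider the affine function
\[
P(y):=\vartheta\Big[t-3+y\Big(t-\frac32\Big)\Big]-(t-6)y .
\]
We have $P(\nu_*)=6\nu_*-\vartheta(3+\frac32\nu_*)\ge3\nu_*\geq0$. If $t\ge6$, then $0\le\nu(t)\le\nu_*$ and $P(0)\ge0$. If $t\le6$, then $\nu(t)\ge\nu_*$, and the slope $\vartheta(t-\frac32)+6-t$ of $P$ is nonnegative. In both situations $P(\nu(t))\ge0$, which is \eqref{claim}.

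By \eqref{claim} and Lemma \ref{lem33}, the last term of \eqref{c1} is at most $8\vartheta\ip\rho^2\le4\ip\rho^2$. Hence
\[
Q_\Omega(\xi_{16})\le-16\pi\ip\frac{\rho^2}{t^2}<0,
\]
which contradicts the stability of $u$.

\vskip 0.05truein
{\em Case 2:} $\nu(6)>1$. Let $G:=\max\{1-\nu,0\}$. This function is locally Lipschitz and nondecreasing, vanishes on $[0,6]$, and satisfies $G\le1$. In particular $\frac12\nu_t\le-\frac12G'\le-\frac2tG'$ a.e. By \eqref{sigma},
\[
\ip\frac2tG'\rho=-2\ip G\Big(\frac\rho t\Big)_t=\ip\frac{2G}t\Big[\Big(1-\frac1t\Big)\rho+\sigma\Big].
\]
We thus deduce from \eqref{Qeta} that
\[
\frac1{32\pi}Q_\Omega(\eta)\le-\ip\frac{\rho^2}{2t^2}-\ip\frac1t\Big[2\tau+2G\sigma+\Big(1-\frac2t\Big)G\rho\Big].
\]
Completing the square gives $2\tau+2G\sigma\ge-\frac12G^2\rho\ge-\frac12G\rho$, while $1-\frac2t\ge\frac23$ on the support of $G$. The last bracket is therefore nonnegative, and $Q_\Omega(\eta)<0$. This proves (i).

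\vskip 0.1truein
(ii). For $m\ge0$, let $e_m$ be the lowest eigenvalue of $H:=-\Delta+\Phi(r^2)$ on $\R^2$ in the sector $\{J=m\}$, with eigenfunction $\psi_m(r)e^{im\theta}$, where $\psi_m>0$ for $r>0$. Set $\Omega_m:=e_{m+1}-e_m>0$.

\vskip 0.05truein
{\em Step 1.} We show that $\Omega_{m-1}<\Omega_m<\Omega^*$ for $m\geq 1$. Convexity properties of this kind are familiar from the theory of level ordering (cf. \cite{GM}), and we give a short proof. Taking the matrix element of the identity $[H,[H,\zeta]]=4\Phi'(r^2)\zeta$ between consecutive eigenfunctions, we get
\begin{equation}\label{sum}
\Omega_m^2=\frac{\int_0^\infty4\Phi'(r^2)\,\psi_m\psi_{m+1}\,r^2dr}{\int_0^\infty\psi_m\psi_{m+1}\,r^2dr}.
\end{equation}
Since $\Phi'$ is nondecreasing and not constant, this gives $\Omega_m<\Omega^*$. The Wronskian $r(\psi_{m+1}'\psi_{m-1}-\psi_{m-1}'\psi_{m+1})$ vanishes at $0$ and at $\infty$. Its derivative
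\[
r\Big(\frac{4m}{r^2}-e_{m+1}+e_{m-1}\Big)\psi_{m+1}\psi_{m-1}
\]
changes sign once, from positive to negative. Hence the Wronskian is positive, and $\psi_{m+1}/\psi_{m-1}$ is strictly increasing. This quotient is the ratio of the weights in \eqref{sum} for $m$ and for $m-1$. Chebyshev's integral inequality now yields $\Omega_m>\Omega_{m-1}$.

\vskip 0.05truein
{\em Step 2.} Let $\Omega\in(\Omega_{n-1},\Omega_n)$ and $\delta:=\min\{\Omega-\Omega_{n-1},\Omega_n-\Omega\}$. Denote by $\lambda$ the lowest eigenvalue of $-\Delta+V-\Omega J$ in the sector $\{J=n\}$, and by $\phi$ its normalized eigenfunction. By Step 1 and separation of variables, this operator is at least $\lambda+\delta$ in every other sector.

Let $u$ be the $n$-vortex with positive profile which minimizes $F_\Omega$ in $\{J=n\}$. Since
\[
\lambda+\frac a2\|u\|_4^4\le F_\Omega(u)\le\lambda+\frac a2\|\phi\|_4^4,
\]
its multiplier satisfies $\mu=F_\Omega(u)+\frac a2\|u\|_4^4\le\lambda+a\|\phi\|_4^4$. Assume that $a\|\phi\|_4^4<\delta$, and set $\mathcal K:=-\Delta+V-\Omega J+a|u|^2-\mu$. Then $\mathcal K$ is strictly positive in the other sectors. In $\{J=n\}$ it is nonnegative with kernel $\mathbb Cu$, because the profile of $u$ is positive. For every normalized $w\in\h$ we have
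\[
F_\Omega(w)-F_\Omega(u)=\langle w,\mathcal Kw\rangle+\frac a2\ir\big(|w|^2-|u|^2\big)^2dx .
\]
Thus $u$ is the only ground state up to a constant phase. \qed

\vskip 0.1truein
\noindent{\bf Proof of Corollary \ref{cor}.} Suppose that $u=fe^{in\theta}$ is a ground state, with $f$ possibly complex-valued. Then $|f|e^{in\theta}$ is also a ground state, and $|f|>0$ off the axis by the strong maximum principle. The equality of the two energies forces the phase of $f$ to be constant. So $u$ is a stable $n$-vortex up to a constant phase, and Theorem \ref{thm1} (i) gives $|n|\le1$.

Let $E_m$ be the minimum of $F_0$ over the normalized functions with $Ju=mu$. Let $\lambda_U$ be the lowest eigenvalue of $-\partial_z^2+U$, with $\lambda_U=0$ if $d=2$. Since $-\Delta+V-2J\ge2+\lambda_U$ and $E_m$ is attained, we have $E_m-2m>2+\lambda_U$ for all $m\in\mathbb Z$. On the other hand, the functions \eqref{LLL} satisfy $\|\varphi_m\|_4\to0$. Multiplying them by the axial ground state, we see that $E_m-2m\to2+\lambda_U$ as $m\to+\infty$. Hence for some $m\ge2$ the inequality
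\[
E_m-m\Omega<\min_{|k|\le1}(E_k-k\Omega)
\]
holds at $\Omega=2$, and thus on an interval $(\Omega_a,2)$. On this interval no ground state has angular momentum $0$ or $\pm1$, and the first part completes the proof. \qed

\end{document}
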